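\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\js}{\langle s\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable broadband approximate cloaking for Maxwell's equations with active Drude-Lorentz media}
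\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the question whether causality and stability limit the bandwidth of an electromagnetic cloak made of active materials. We show that by themselves they do not. For any band of wave numbers and any tolerance, a perfectly conducting ball of any size can be cloaked, from all incident waves, by finitely many small homogeneous spheres placed in a prescribed open set. The spheres are reciprocal and chiral, and their susceptibilities are finite sums of Drude-Lorentz terms with strengths of either sign. The complete system has no scattering poles in the closed upper half plane. More generally, such stable devices approximate every continuous reciprocal response on the band. We also prove that any stable cloak must amplify some frequency outside the band by a factor that is exponential in the product of the bandwidth and a geometric delay.
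\end{abstract}

\section{Introduction}

The subject of this paper is approximate cloaking for the full Maxwell system in $\RR^3$, on a band of frequencies, by media that may supply energy to the field. The region to be hidden is enclosed in a perfectly conducting sphere, so that its contents play no role. The cloaks of transformation optics \cite{GLU,Leo,PSS} need wave speeds larger than that of the vacuum, and a physical version of them must be dispersive. Perfect invisibility on a band is excluded by causality \cite{Mil,MM}. For passive materials there are also quantitative lower bounds on the visibility over a band; see \cite{Has,MA} and, in the quasistatic regime, \cite{CM,CMW}.

Active materials are a natural way around these bounds, since causality does not restrict the values of an active permittivity on a finite band \cite{NS}. The difficulty is stability. A material that is ideal on the band typically has large gain elsewhere, and the device may then support fields that grow exponentially in time. Particular active designs with improved bandwidth were given in \cite{CAA,KSA}. Tsakmakidis et al.\ \cite{Tsa} proposed that ``fast-light'' media can cloak on any desired band. Abdelrahman, Hayran, Chen and Monticone \cite{AHCM} pointed out that the material model of \cite{Tsa} is not causal, and found unstable poles for causal modifications of it. They argued, building on \cite{ChM}, that causality and stability limit both the bandwidth and the attainable reduction of scattering. Related stability bounds for superluminal propagation appear in \cite{Dug}. To our knowledge it has remained open whether a cloak of arbitrary bandwidth and accuracy can be both causal and stable.

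We prove that it can. In fact we show that every continuous reciprocal response on a band is a uniform limit of responses of stable causal media. The media are linear, time independent and spatially local, and they can be confined to any open set next to, or away from, the obstacle. In contrast with the active exterior cloaks of \cite{GMO}, they use no information about the incident wave. We then show that there is a price. The amplification outside the band must be exponentially large in the delay-bandwidth product, and it must tend to infinity as the visibility tends to zero. For one dimensional superluminal filters the necessity of large out-of-band gain was established by Macke, S\'egard and Wielonsky \cite{MSW}.

The construction has three steps. We first produce the required response on the band with an array of point dipoles, disregarding causality. As in \cite{GMO}, this rests on a Runge type property. Next we extend the dipole loads from the band to the upper half plane, one at a time, in such a way that the determinant of the system is only multiplied by exponentials. The formula used here is the one by which Buzzard and Lu \cite{BL} and Hanysz \cite{Han} construct holomorphic maps avoiding a graph, and the task is akin to strong stabilization in control theory \cite{YBL}. Finally we replace the dipoles by small resonant spheres. Limits of this kind are familiar on bounded sets of frequencies \cite{AGHH,ARYZ}, but we need control in the entire half plane. The permittivity has to pass from the resonant value $-2$ to the vacuum value $1$ without meeting the other plasmon resonances, which lie in between. We use chirality to go around them.

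\section{Preliminaries}

We write $B_r(y)$ for the open ball of radius $r$ about $y$, and $B_r=B_r(0)$, $S_r=\partial B_r$. Throughout, $0<a<R$ and $\Gamma=[k_-,k_+]$, with $0<k_-<k_+$, are fixed. The obstacle is $\overline{B}_a$, and $\Omega=\RR^3\setminus\overline B_a$. The speed of light is $1$ and the time dependence is $e^{-ikt}=e^{st}$, where $s=-ik$. Thus $\im k\ge0$ corresponds to $s\in\HH=\{\re s\ge0\}$. We put $\js=1+|s|$. A function on $\HH$ is called \emph{regular} if it is continuous, holomorphic in the interior, and real for real $s$.

For $U=(E,H)\in\CC^6$ let $JU=(-H,E)$, $\Sigma U=(E,-H)$ and $\CD=J\curl$. A medium is described by a $6\times6$ susceptibility $\chi(x,s)$, the electric and magnetic inductions being $(I+\chi)U$. With an impressed polarization $P$, Maxwell's equations read
\begin{equation}\label{maxwell}
(s+\CD)U=-s(\chi U+P)\quad\text{in }\Omega,\qquad \nu\times E=0\quad\text{on }S_a .
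\end{equation}
Solutions are required to be outgoing: square integrable if $\re s>0$, and subject to the Silver-M\"uller condition if $k\in\RR\setminus\{0\}$, see \cite{CK}. In free space the solution operator is convolution with
\begin{equation}\label{free}
\CG^0=(\nabla\dv-s^2+s\CD)\Phi_s,\qquad \Phi_s(x)=\frac{e^{-s|x|}}{4\pi|x|}.
\end{equation}
Let $\CG(x,y;s)=\CG^0+\CG^r$ be the Green's tensor of \eqref{maxwell} with $\chi=0$. The following properties are verified in the Appendix.

\begin{lemma}\label{LEM green}
The kernel $\CG^r$ is smooth on $\Omega\times\Omega$ and, together with its derivatives in $(x,y)$, extends to a regular function of $s\in\HH$. We have $\CG(x,y)^T=\Sigma\CG(y,x)\Sigma$. For every compact subset of $\Omega\times\Omega$ there are a constant $C$ and an integer $p\ge3$ such that $|\CG^r|+|\nabla_{x,y}\CG^r|\le C\js^p$ on that set, for all $s\in\HH$.
\end{lemma}

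We use the same symbol for a kernel and its integral operator. As was done for the Helmholtz equation in \cite{CHV}, we treat the dispersive medium through a Lippmann-Schwinger equation based on the Green's function of the obstacle. If $\chi$ vanishes outside a compact set $Q\subset\Omega$, this equation is
\begin{equation}\label{LS}
(I-\CG\chi)U=U^0\quad\text{in }L^2(Q),
\end{equation}
where $U^0$ is the field in the presence of the obstacle alone.

\begin{definition}
A \emph{causal medium} is a regular function $s\mapsto\chi(\cdot,s)\in L^\infty(Q)^{6\times 6}$ whose norm tends to $0$ as $|s|\to\infty$ in $\HH$. It is \emph{reciprocal} if $\chi^T=\Sigma\chi\Sigma$. It is \emph{stable} if $I-\CG\chi$ is invertible on $L^2(Q)$ for every $s\in\HH$ and
\begin{equation}\label{stable}
\sup_{s\in\HH}\|(I-\CG\chi)^{-1}\|<\infty .
\end{equation}
\end{definition}

A stable medium has no scattering poles in $\im k\ge0$. Moreover, by \eqref{stable} and the Paley-Wiener theorem, the time domain map $U^0\mapsto U$ is causal and bounded on $L^2(\RR\times Q)$. For $x,y\notin Q$ the Green's tensor of \eqref{maxwell} is then
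\begin{equation}\label{Gchi}
\CG_\chi(x,y)=\CG(x,y)+\int_Q\CG(x,z)\big[\chi(I-\CG\chi)^{-1}\CG(\cdot,y)\big](z)\,dz .
\end{equation}
We denote the upper left (electric) $3\times3$ blocks of $\CG^0,\CG,\CG_\chi$ by $G^0,G,G_\chi$. Let $\pi_x$ be the projection onto the plane tangent to $S_R$ at $x$. When $Q\subset B_R$, the \emph{response} of the obstacle and the medium together is
\begin{equation}\label{response}
\CR_\chi(x,y;k)=\pi_x\,(G_\chi-G^0)(x,y)\,\pi_y,\qquad x,y\in S_R,\quad k\in\Gamma .
\end{equation}
For such kernels $\|\cdot\|$ is the supremum norm on $S_R\times S_R\times\Gamma$. Reciprocal media have responses in the space $\CT$ of continuous kernels satisfying
\[
T(x,y;k)=\pi_xT(x,y;k)\pi_y=T(y,x;k)^T .
\]
Finally, $\CV$ denotes the span of $J$ and the diagonal $6\times6$ matrices. Any medium with values in $\CV$ is reciprocal; the multiple of $J$ is its chirality.

\section{Main Results}

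Our first theorem says that causality and stability leave no trace on the closure of the set of responses on a band.

\begin{theorem}\label{THM real}
Let $W\subset B_R\setminus\overline B_a$ be open and nonempty, let $T\in\CT$ and $\delta>0$. There exists a stable, reciprocal, causal medium $\chi$ with
\[
\|\CR_\chi-T\|<\delta .
\]
It is supported in finitely many disjoint closed balls contained in $W$, and on the $j$-th ball it equals a finite sum
\begin{equation}\label{DL}
\chi_j=\sum_n\frac{A_{jn}}{k_n^2-k^2-i\gamma_nk},\qquad k_n,\gamma_n>0,
\end{equation}
with constant real matrices $A_{jn}\in\CV$.
\end{theorem}

The choice $T=0$ yields a cloak. No relation between $a$, $R$, $W$, $\Gamma$ and $\delta$ is assumed.

\begin{theorem}[Stable broadband cloaking]\label{THM cloak}
Let $W$ be as above, $R'>R$ and $\delta>0$. There exists a stable, reciprocal, causal medium, of the form described in Theorem~\ref{THM real}, with the following property. For every $k\in\Gamma$ and every solution $U^i$ of $(s+\CD)U^i=0$ in $B_{R'}$, the field $U^s$ scattered by the obstacle and the medium satisfies
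\[
\sup_{|x|\ge R'}|x|\,|U^s(x)|\le\delta\,\|U^i\|_{L^2(B_{R'})} .
\]
In particular the far field pattern obeys the same bound.
\end{theorem}

To describe the cost, let $e_1,e_2,e_3$ be the coordinate vectors and place a source and a receiver at the points $x_\pm=\pm Re_1$. By \eqref{free},
\begin{equation}\label{denominator}
e_3\cdot G^0(x_+,x_-)e_3=-\frac{1+2Rs+4R^2s^2}{32\pi R^3}\,e^{-2Rs},
\end{equation}
which has no zeros in $\HH$. We define the relative transmission and the amplification by
\[
\Theta(k)=\frac{e_3\cdot G_\chi(x_+,x_-)e_3}{e_3\cdot G^0(x_+,x_-)e_3},\qquad \CA=\sup_{k\in\RR}|\Theta(k)| .
\]
On $\Gamma$ we have $|\Theta-1|\le CR^3\|\CR_\chi\|$ with an absolute constant $C$. The distance from $x_-$ to $x_+$ within $\Omega$ is $2R+\tau$, where
\[
\tau=2\sqrt{R^2-a^2}+2a\arcsin(a/R)-2R\ \ge\ a^2/R .
\]

\begin{theorem}\label{THM gain}
Let $\chi$ be any stable causal medium with $Q\subset B_R$, and let $|\Gamma|=k_+-k_-$. If $|\Theta-1|\le\delta$ on $\Gamma$, with $0<\delta<\frac12$, then
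\[
\CA\ge\frac16\,e^{\tau|\Gamma|/4}\qquad\text{and}\qquad
\log(2\CA+2)\ge\Big(\frac{\tau|\Gamma|}{\pi}\log\frac1{2\delta}\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] By Theorem~\ref{THM cloak}, a bandwidth bound valid for all active cloaks needs some hypothesis besides causality, stability, reciprocity and the geometry. By Theorem~\ref{THM gain}, a bound on the amplification is such a hypothesis. There is no conflict with the instability of the designs examined in \cite{AHCM}, or with the detection of a cloak by the front of a pulse.
\item[(ii)] Theorems~\ref{THM real} and \ref{THM cloak} are existence results in the linear theory. We give no upper bound for the number of spheres, the precision of their tuning, or $\CA$. We do not know whether the chirality can be dispensed with.
\end{enumerate}
\end{remark}

\section{The construction of the medium}

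\subsection{Dipole arrays}

An \emph{array} $X$ consists of distinct points $y_1,\dots,y_N\in W$, directions $d_i\in\{e_1,e_2,e_3\}$, and a continuous family of invertible complex symmetric $N\times N$ matrices $A(k)$, $k\in\Gamma$, such that
\[
A_{ij}=-d_i\cdot G(y_i,y_j)d_j\qquad\text{for }i\ne j .
\]
The diagonal entries represent the loads on the dipoles, and are at our disposal. We set
\[
G_X(x,y)=G(x,y)+\sum_{i,j}G(x,y_i)d_i\,(A^{-1})_{ij}\,d_j^TG(y_j,y),
\]
and define $\CR_X\in\CT$ as in \eqref{response}. The empty array is allowed.

A small sphere carries six dipoles, so we need a second model. Given the points of an array, let $g(s)$ be the $6N\times6N$ matrix with blocks
\[
g_{ij}=\CG(y_i,y_j;s)\quad(i\neq j),\qquad g_{ii}=\CG^r(y_i,y_i;s).
\]
Take $p$ from Lemma~\ref{LEM green}, applied to a compact neighborhood of the points $(y_i,y_j)$, and put $m=4p$. Then $|g(s)|\le C\js^p$. We consider matrices
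\begin{equation}\label{M}
M(s)=\gamma(1+s)^mI+b(s)-g(s),
\end{equation}
where $\gamma>0$ is a constant and $b$ is a bounded, regular, diagonal matrix function. The $6\times6$ diagonal blocks of $b$ are denoted by $b_j$. If $M$ is invertible for $k\in\Gamma$, we define $\CR_M$ as in \eqref{response} from the kernel
\begin{equation}\label{GM}
\CG(x,y)+\sum_{i,j}\CG(x,y_i)(M^{-1})_{ij}\CG(y_j,y).
\end{equation}

\subsection{Proof of Theorems~\ref{THM real} and \ref{THM cloak}}

The three steps of the construction are the content of the next three lemmata. We deduce the theorems from them here, and prove them in Sections~\ref{SECT design}--\ref{SECT spheres}.

\begin{lemma}\label{LEM design}
The responses $\CR_X$ of arrays are dense in $\CT$.
\end{lemma}

\begin{lemma}\label{LEM stab}
For every array $X$ and every $\delta>0$ there are $\gamma$ and $b$ such that $M(s)$ is invertible for all $s\in\HH$, and $\|\CR_M-\CR_X\|<\delta$.
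\end{lemma}

\begin{lemma}\label{LEM spheres}
Suppose that the matrix \eqref{M} is invertible for all $s\in\HH$. For all small $h>0$ there are regular functions $\chi_j:\HH\to\CV$, with $|\chi_j|\le C_h\js^{-p-1}$, such that the medium $\chi$ equal to $\chi_j$ on $B_h(y_j)$, and to zero elsewhere, is stable. Furthermore $\|\CR_\chi-\CR_M\|\to0$ as $h\to0$, and the norm of $\CG(s)$ on $L^2(\bigcup_jB_h(y_j))$ is $O(\js^p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM real}]
The lemmata give a medium with all the required properties except \eqref{DL}. By \eqref{stable} and a Neumann series, stability and the inequality $\|\CR_\chi-T\|<\delta$ survive perturbations of the $\chi_j$ that are small in the norm $\sup_\HH\js^p|\cdot|$.

The variable $1/(1+s)$ maps $\HH\cup\{\infty\}$ onto a closed disc. The function $(1+s)^p\chi_j$ is continuous on this disc, holomorphic inside, and real on the real diameter. It is therefore a uniform limit of polynomials in $1/(1+s)$ with real coefficients in $\CV$. So we may assume that $\chi_j$ is a finite combination of the powers $(1+s)^{-n}$, $n\ge p$. We replace each power by $\prod_{i=1}^n(s+\alpha_i)^{-1}$, with distinct real $\alpha_i$ close to $1$; this is again a small perturbation. The residues $r_i$ of the product are real and have sum zero, so that it equals
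\[
\sum_{i=2}^n\frac{r_i(\alpha_1-\alpha_i)}{(s+\alpha_1)(s+\alpha_i)}
=\sum_{i=2}^n\frac{r_i(\alpha_1-\alpha_i)}{\alpha_1\alpha_i-k^2-i(\alpha_1+\alpha_i)k}.
\]
This is the form \eqref{DL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM cloak}]
We use the well-posedness and regularity of the exterior Maxwell problem for $B_R$ \cite{CK,Ned}. The constants $C$ below depend only on $R$, $R'$ and $\Gamma$. Extend $U^i|_{B_R}$ to $\RR^3$ by the outgoing field with the same tangential electric trace on $S_R$. Only the tangential magnetic trace jumps, so the extension equals $\CG^0P$ for a smooth tangential electric polarization $P$ carried by $S_R$. Interior estimates for $U^i$ give $\|P\|_{L^1(S_R)}\le C\|U^i\|_{L^2(B_{R'})}$. Now $U^s=(\CG_\chi-\CG^0)P$, and hence
\[
\sup_{|x|\ge R'}|x||U^s|\le C\|\nu\times E^s\|_{L^\infty(S_R)}\le C\|\CR_\chi\|\,\|U^i\|_{L^2(B_{R'})}.
\]
It remains to apply Theorem~\ref{THM real} with $T=0$.
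\end{proof}

\subsection{The response on the band: Proof of Lemma~\ref{LEM design}}\label{SECT design}

We shall build the response from terms of rank one, each produced by a tiny cluster of dipoles. For an array $X$, a point $y\in W$ not in $X$, and $d\in\RR^3$, let $F(y,d)$ be the tangential field $x\mapsto\pi_xG_X(x,y)d$ on $S_R$.

\begin{lemma}\label{LEM runge}
For fixed $X$, $y$ and $k\in\Gamma$, the fields $\partial_y^\alpha F(y,e_\mu)$, with $|\alpha|\ge0$ and $\mu=1,2,3$, span a dense subspace of the continuous tangential fields on $S_R$.
\end{lemma}

\begin{proof}
Let $\omega$ be a tangential measure which annihilates these fields, and set $V(z)=\int G_X(z,x)\,d\omega(x)$. By the symmetry of $G_X$, all derivatives of $V$ vanish at $y$. By analyticity $V=0$ in a shell $R''<|z|<R$ which surrounds the obstacle and the array. In $|z|>R''$ the field $V$ is the sum of $G^0\omega$ and a smooth outgoing electric field.

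Average $V$ and $\omega$ over the rotation group against a smooth weight. The last two properties are preserved, and the averaged measure has a smooth density. By the jump relations \cite{CK}, the averaged field has zero tangential trace on the outer side of $S_R$, so it vanishes outside $B_R$. The jump of its tangential magnetic field is then zero, and hence so is the averaged measure. As the weight is arbitrary, $\omega=0$.
\end{proof}

Let $Z$ be a symmetric matrix with zero diagonal, indexed by $0,\dots,n$, and let $c$ be a vector without zero entries. We write
\[
Z[c]=\diag\big((Zc)_i/c_i\big)-Z,
\]
so that $Z[c]c=0$. A prime on a matrix indicates that the row and column of index $0$ are deleted. The next lemma provides a cluster with exactly one static resonance, whose multipole moments vanish to high order.

\begin{lemma}\label{LEM dark}
For every integer $L\ge1$ there are distinct points $z_0,\dots,z_n\in\RR^3$, directions $d_i\in\{e_1,e_2,e_3\}$ and nonzero real numbers $c_i$ with the following properties.
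\begin{enumerate}
\item[(i)] The functionals $\ell_i(P)=d_i\cdot P(z_i)$ span the dual of the space of vector polynomials of degree at most $L$, and $\sum_ic_i\ell_i=0$ on this space.
\item[(ii)] If $Z_{ij}=d_i\cdot\nabla^2\Phi_0(z_i-z_j)d_j$ for $i\ne j$, then $Z[c]'$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the collinear dipoles $z_j=t_je_3$, $d_j=e_3$, where $t_j=\lambda^j$ for $0\le j\le L+1$ and $\lambda$ is large. Put
\[
f_j(t)=\prod_{i\ne j}(t-t_i)^{-1},\qquad c_j=f_j(t_j).
\]
The $c_j$ are the weights of a divided difference of order $L+1$, so $\sum c_j\ell_j=0$. By partial fractions, $\sum_{i\ne j}c_i/(t-t_i)=(f_j(t)-f_j(t_j))/(t-t_j)$. We differentiate this twice at $t_j$. Since $2\pi Z_{ij}=|t_i-t_j|^{-3}$, we obtain
\[
2\pi(Zc)_j=\frac{f_j'''(t_j)}6+2\sum_{i>j}\frac{c_i}{(t_i-t_j)^3}.
\]
As $\lambda\to\infty$ we have $f_j(t_ju)/c_j\to u^{-j}$ for complex $u$ near $1$, and $|c_{j+1}/c_j|\sim\lambda^{-j}$. Consequently
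\[
2\pi t_j^3\,\frac{(Zc)_j}{c_j}\to-\frac{j(j+1)(j+2)}6,\qquad (t_it_j)^{3/2}Z_{ij}\to0\quad(i\ne j).
\]
Thus (ii) holds for the collinear dipoles if $\lambda$ is large. We fix such a $\lambda$.

Now add two further families of dipoles, each of which gives a basis of the dual space in (i). We require that all points be distinct, and that $\sum_{j\le L+1}Z_{ij}c_j\ne0$ for each new index $i$. If each family has equally many dipoles of the three directions, then generic positions meet all these conditions. Indeed, each component of the field of the collinear dipoles is real analytic off the points $z_j$, and is unbounded near them. The linear relations among the new functionals form the graph of an invertible map. So there is such a relation with no zero coefficient. We take its coefficients, multiplied by a small $\eta>0$, as the new $c_i$. Then (i) holds. As $\eta\to0$, the collinear block of $Z[c]'$ tends to the invertible matrix found above, the new diagonal entries tend to infinity in modulus, and all other entries are fixed. This gives (ii).
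\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM design}]
By the Stone-Weierstrass theorem and polarization, finite sums of kernels $w(k)f(x)f(x')^T$, with $w$ continuous and $f$ continuous and tangential, are dense in $\CT$. Writing $w=(w+C)-C$, we may assume that $w$ has no zeros. Starting from the empty array, it is therefore enough to enlarge a given array $X$ so that its response changes by one such kernel, up to an arbitrarily small error.

Suppose that we add dipoles at new points $\hat y_i$ with directions $d_i$. Let $\hat A$ be the Schur complement of $A$ in the enlarged matrix. Its off-diagonal entries are $-d_i\cdot G_X(\hat y_i,\hat y_j)d_j$, and its diagonal can be prescribed freely. If $\hat A$ is invertible we obtain an array, and by block inversion the response changes by
\begin{equation}\label{change}
\sum_{i,j}F_i(x)\,(\hat A^{-1})_{ij}\,F_j(x')^T,\qquad F_i=F(\hat y_i,d_i).
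\end{equation}

Fix $y\in W$ not in $X$. Lemma~\ref{LEM runge} and a partition of unity on $\Gamma$ give an integer $L$ and continuous functions $\rho_{\alpha\mu}$ such that
\[
f_*=\sum_{|\alpha|<L}\sum_\mu\rho_{\alpha\mu}(k)\,\partial_y^\alpha F(y,e_\mu)
\]
is as close to $f$ as we wish, uniformly in $k$. Take $z_i,d_i,c$ from Lemma~\ref{LEM dark}, and let $\hat y_i=y+\epsilon z_i$. By (i) there are vectors $c^{\alpha\mu}$ with $\sum_ic_i^{\alpha\mu}\ell_i(P)=\partial^\alpha P_\mu(0)$ whenever $\deg P\le L$. Put
\[
c^\epsilon=c+\sum_{|\alpha|<L}\sum_\mu\epsilon^{L-|\alpha|}\rho_{\alpha\mu}(k)\,c^{\alpha\mu}.
\]
Then $c^\epsilon\to c$ as $\epsilon\to0$, and by Taylor's formula
\begin{equation}\label{taylor}
\sum_ic_i^\epsilon F_i=\epsilon^Lf_*+O(\epsilon^{L+1}).
\end{equation}
These and the following limits are uniform in $k\in\Gamma$. Let $Z^\epsilon_{ij}=d_i\cdot G_X(\hat y_i,\hat y_j)d_j$ for $i\ne j$. By \eqref{free}, $\epsilon^3Z^\epsilon\to Z$. With $u_0$ the coordinate vector of index $0$, we choose
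\[
\hat A=Z^\epsilon[c^\epsilon]+\frac{\epsilon^{2L}}{w\,(c_0^\epsilon)^2}\,u_0u_0^T .
\]
By (ii) the matrix $Y=0\oplus(\hat A')^{-1}$ exists for small $\epsilon$, and is $O(\epsilon^3)$. For any vector $\xi$, the vector $\hat AY\xi=Z^\epsilon[c^\epsilon]Y\xi$ agrees with $\xi$ except in the entry $0$, and its product with $(c^\epsilon)^T$ is zero. Hence
\[
\hat AY\xi=\xi-\frac{(c^\epsilon)^T\xi}{c^\epsilon_0}\,u_0,\qquad\text{while}\qquad \hat Ac^\epsilon=\frac{\epsilon^{2L}}{w\,c_0^\epsilon}\,u_0 .
\]
It follows that $\hat A$ is invertible, with $\hat A^{-1}=w\,\epsilon^{-2L}c^\epsilon(c^\epsilon)^T+Y$. By \eqref{taylor}, the change \eqref{change} equals $wf_*(x)f_*(x')^T+O(\epsilon)$, as required.
\end{proof}

\subsection{Stabilization: Proof of Lemma~\ref{LEM stab}}

Let $M_0=\gamma(1+s)^mI-g$. For large $\gamma$ we have $|g|\le\frac\gamma2|1+s|^m$ on $\HH$, in operator norm. Thus $M_0$ has the following property:
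\begin{quote}
$(*)$ the matrix is regular, it has a bounded inverse on $\HH$, and none of its principal minors vanishes for $k\in\Gamma$.
\end{quote}
Among the $6N$ indices we single out the $N$ that correspond to the electric direction $d_i$ at $y_i$. There is a continuous diagonal matrix $b^*(k)$, $k\in\Gamma$, supported on these indices, such that the corresponding block of $M_0+b^*$ equals $A(k)$. As $\gamma\to\infty$, the complementary block is $\gamma(1+s)^mI+O(1)$ and the coupling blocks are fixed. So $(M_0+b^*)^{-1}\to A^{-1}\oplus0$ uniformly on $\Gamma$. We fix $\gamma$ so large that the response associated with $M_0+b^*$ is within $\delta/2$ of $\CR_X$.

It remains to approximate $b^*$ on $\Gamma$ while keeping the matrix invertible on $\HH$. This follows from $N$ applications of the following claim.

\medskip\noindent
\emph{Claim. Let $M$ satisfy $(*)$ and let $u$ be a coordinate vector. Every $\beta^*\in C(\Gamma)$ is a uniform limit on $\Gamma$ of bounded regular functions $\beta$ for which $M+\beta uu^T$ satisfies $(*)$.}

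\medskip
A principal minor of $M+\beta^*uu^T$ is either a principal minor of $M$, or an affine function of $\beta^*$ whose slope is such a minor (or $1$). Functions without zeros are open and dense in the complex space $C(\Gamma)$, since a smooth curve has zero area. After a small perturbation of $\beta^*$ we may therefore assume that none of these minors vanishes on $\Gamma$. This remains true for all $\beta$ close to $\beta^*$.

The function $r=u^TM^{-1}u$ is bounded and regular. On $\Gamma$ both $r$ and $1+\beta^*r$ are quotients of nonvanishing minors. Since $\Gamma$ is an interval, there is a continuous branch
\[
\phi^*=r^{-1}\log(1+\beta^*r).
\]
The images of $\Gamma$ and $-\Gamma$ under $k\mapsto1/(1-ik)$ are disjoint, conjugate arcs of a circle, and their union has connected complement. Extend $\phi^*$ to the second arc by conjugation. By Mergelyan's theorem and symmetrization, $\phi^*$ is a uniform limit of polynomials $\phi$ in $1/(1+s)$ with real coefficients. For such a $\phi$ we define on $\HH$
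\begin{equation}\label{spray}
\beta=\frac{e^{\phi r}-1}{r}=\phi\int_0^1e^{t\phi r}\,dt .
\end{equation}
This function is bounded and regular, and it is close to $\beta^*$ on $\Gamma$. Since $1+\beta r=e^{\phi r}$, the Sherman-Morrison formula gives
\[
(M+\beta uu^T)^{-1}=M^{-1}-\beta e^{-\phi r}M^{-1}uu^TM^{-1}
\]
on all of $\HH$, and the right side is bounded. This proves the claim and the lemma. \qed

\subsection{From dipoles to spheres: Proof of Lemma~\ref{LEM spheres}}\label{SECT spheres}

In this section the constants in $O(\cdot)$ and $\lesssim$ do not depend on $h$ or on $s\in\HH$.

\medskip\noindent\emph{Step 1: rescaling.}
We identify a field $U$ on $\bigcup_jB_h(y_j)$ with the $N$ fields $U(y_j+h\,\cdot)\in L^2(B_1;\CC^6)$. Let $K(\sigma)$ be the operator \eqref{free} on $L^2(B_1;\CC^6)$, with $\sigma$ in place of $s$. Let $\Pi$ be the orthogonal projection onto constant fields, and $v=|B_1|$. Then
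\begin{equation}\label{split}
\CG(s)=K(hs)+\CE,\qquad \CE=vh^3g(s)\Pi+O(h^4\js^p),
\end{equation}
where $K$ and $\Pi$ act on each of the $N$ fields. The family $K$ is entire, with $K'(0)=\CD\Phi_0$. From $\Phi_\sigma-\Phi_0=-\frac{\sigma}{4\pi}\int_0^1e^{-t\sigma|x|}dt$ we see that, for $\sigma\in\HH$, the kernel of $K(\sigma)-K(0)$ is $O((|\sigma|+|\sigma|^3)|x|^{-2})$. Therefore
\begin{equation}\label{rough}
\|\CG(s)-K(0)\|\lesssim h\js^p,
\end{equation}
which contains the last assertion of the lemma.

The operator $K(0)=\nabla\dv\Phi_0$ is self-adjoint. Its spectrum consists of $0$, $-1$, $-\frac12$ and the numbers $-\ell/(2\ell+1)$, $\ell\ge1$, and the eigenspace of $-\frac13$ is the space of constant fields \cite{FP}. Thus $I-zK(0)$ is invertible for all complex $z$ outside
\[
\CS=\{-3\}\cup[-\tfrac52,-1].
\]
The operator $\CL(\sigma)=-K(\sigma)-\frac13$ vanishes at $\sigma=0$ on the constants, and is invertible on their orthogonal complement. For small $\sigma$ its Schur complement on the constants is a $6\times6$ matrix, holomorphic in $\sigma$, real for real $\sigma$, and zero at $\sigma=0$. Now $K(\sigma)$ commutes with rotations, with $J$, and with the map $(E,H)(x)\mapsto(-E,H)(-x)$. The Schur complement does the same, so it is a scalar, $e(\sigma)I$. Its derivative at $0$ is $-\Pi\CD\Phi_0\Pi$, which has zero diagonal blocks. Hence $e'(0)=0$, and
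\begin{equation}\label{theta}
e(\sigma)=\theta(\sigma)+O(|\sigma|^4),\qquad\theta(\sigma)=\theta_2\sigma^2+\theta_3\sigma^3,\quad\theta_2,\theta_3\in\RR .
\end{equation}

\medskip\noindent\emph{Step 2: a detour around the resonances.}
Let $q=p+4$. We construct a function $\psi$, holomorphic near the closed unit disc, such that
\begin{equation}\label{psi}
\psi(0)=-3,\quad\psi'(0)=-\kappa<0,\quad \psi(\zeta)=O(|1-\zeta|^q),\quad\psi(\zeta)\notin\CS\ \text{ for }0<|\zeta|\le1 .
\end{equation}
Let $D$ be the union of the closed unit discs about $0$ and $3$ and the segment $[1,2]$. Define a continuous function on $D$ by $-3-z/4$ on the first disc, by $0$ on the second, and on the segment by a path from $-\frac{13}4$ to $0$ through the open upper half plane. By Mergelyan's theorem it is a uniform limit of polynomials $P$. The derivatives converge at $0$ and $3$. After small corrections of bounded degree we may thus assume that $P(0)=-3$, $P'(0)=-\frac14$, and that $P$ vanishes to order at least $q$ at $3$. By the maximum principle, $(P+3)/z$ is close to $-\frac14$ on the first disc. For a good enough approximation we therefore have $(P+3)/z\ne0$ and $P\notin[-\frac52,-1]$ on $D$. The same holds on a bounded, simply connected neighborhood of $D$, symmetric about the real axis. Let $\varphi$ be the Riemann map of the unit disc onto this neighborhood with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry $\varphi(\varrho)=3$ for some $\varrho\in(0,1)$. Then $\psi(\zeta)=P(\varphi(\varrho\zeta))$ satisfies \eqref{psi}.

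The function $\psi=\sum\psi_n\zeta^n$ cannot be real on the real axis. We therefore replace $i$ by $J$ in its coefficients, and set
\[
\Psi(\zeta)=\sum_n\big((\re\psi_n)I+(\im\psi_n)J\big)\zeta^n=(-3-\kappa\zeta)I+O(|\zeta|^2).
\]
On the two eigenspaces of $J$ this matrix acts as $\psi(\zeta)$ and $\overline{\psi(\bar\zeta)}$. Since $J$ commutes with $K(0)$ and $\CS\subset\RR$, the operator $I-K(0)\Psi(\zeta)$ is invertible for $0<|\zeta|\le1$.

\medskip\noindent\emph{Step 3: the medium.}
Define $\Lambda>1$ by $\kappa\Lambda^{-m}=9v\gamma h^3$. Since $m=4p$, we have $h\Lambda^p\lesssim h^{1/4}$. Put
\begin{equation}\label{chi}
\zeta=\Big(\frac{1+s}{\Lambda+s}\Big)^m,\qquad
\chi_j(s)=\Psi(\zeta)+9(1-\zeta)^q\big(\theta(hs)I-vh^3b_j(s)\big).
\end{equation}
As $|\zeta|\le1$ on $\HH$, these are regular functions with values in $\CV$. Let $\mu=\Lambda/(\Lambda+|s|)$. Then $|1-\zeta|\lesssim\mu$ and $\js\mu\le\Lambda$, so
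\begin{equation}\label{decay}
|\chi_j-\Psi(\zeta)|\lesssim h^2\js^3\mu^q\le h^2\Lambda^3\mu^{p+1},\qquad|\chi_j|\lesssim\mu^{p+1}.
\end{equation}
This gives the asserted decay. To prove stability we distinguish two regions, separated by a constant $\eta<2^{-m}$ to be chosen.

\medskip\noindent\emph{Step 4: the region $|\zeta|\ge\eta$.}
By \eqref{rough} and \eqref{decay},
\[
I-\CG\chi=I-K(0)\Psi(\zeta)+O(h\Lambda^p).
\]
By compactness, $I-K(0)\Psi(\zeta)$ has a uniformly bounded inverse for $\eta\le|\zeta|\le1$. For any fixed $\eta$ and small $h$, the same is true of $I-\CG\chi$.

\medskip\noindent\emph{Step 5: the region $|\zeta|\le\eta$.}
Here $|s|\le\Lambda$, since otherwise $|\zeta|\ge2^{-m}$. Hence $t=|\zeta|$ is comparable to $h^3\js^m$, and
\begin{equation}\label{small}
h^3\lesssim t,\qquad h^2\js^2\lesssim h^{1/2},\qquad h^4\js^4+h^4\js^p\lesssim ht .
\end{equation}
We regard $\chi$ as a block diagonal $6N\times6N$ matrix. By \eqref{chi}, $\chi+3=O(t+h^2\js^2)$, so $\chi$ is invertible for small $\eta$ and $h$. The matrix $\Xi=\chi^{-1}+\frac13$ equals $-\frac19(\chi+3)+O(|\chi+3|^2)$. With \eqref{small} this gives
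\begin{equation}\label{Xi}
\Xi=\frac{\kappa\zeta}9-\theta(hs)+vh^3b+O\big(t(t+h^{1/2})\big).
\end{equation}
We have $I-\CG\chi=(\chi^{-1}-\CG)\chi$ and
\[
\chi^{-1}-\CG=\Xi+\CL(hs)-\CE .
\]
Split this operator into blocks according to $\Pi$ and $I-\Pi$. The matrix $\Xi$ commutes with $\Pi$. By \eqref{split}, the off-diagonal blocks are those of $\CL(hs)$, which are $O(h\js)$, up to $O(h^4\js^p)$. The block on the complement of the constants is that of $\CL(hs)$, up to $O(t+h^2\js^2)$. It thus has a uniformly bounded inverse for small $\eta$ and $h$. The Schur complement on the constants is
\[
S=\Xi+e(hs)-vh^3g+O\big(h^4\js^p+h^2\js^2(t+h^2\js^2)\big).
\]
By \eqref{theta}, \eqref{small} and \eqref{Xi},
\begin{equation}\label{S}
S=\frac{\kappa\zeta}9+vh^3(b-g)+O\big(t(t+h^{1/2})\big),
\end{equation}
with a constant that does not depend on $\eta$.

For $|s|\ge s_0$ it follows that $S=\frac{\kappa\zeta}9\big(I+O(s_0^{p-m}+\eta+h^{1/2})\big)$. We fix $s_0$ large and $\eta$ small, so that $|S^{-1}|\lesssim t^{-1}\lesssim h^{-3}$ in this range for all small $h$. For $|s|\le s_0$ we have $t=O(h^3)$ and $\kappa\zeta/9=v\gamma h^3(1+s)^m(1+s/\Lambda)^{-m}$. Thus \eqref{S} yields
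\begin{equation}\label{limit}
h^{-3}S\to vM(s)\qquad\text{as }h\to0,
\end{equation}
uniformly on this compact set. Since $M$ is invertible there, again $|S^{-1}|\lesssim h^{-3}$. Together with Step 4, this proves \eqref{stable} for every sufficiently small $h$.

\medskip\noindent\emph{Step 6: the response.}
We may assume $s_0\ge k_+$. For $k\in\Gamma$ the off-diagonal blocks in Step 5 are $O(h)$. So block inversion and \eqref{limit} give
\[
h^3\chi(I-\CG\chi)^{-1}=h^3(\chi^{-1}-\CG)^{-1}\to v^{-1}M^{-1}\Pi
\]
in operator norm, uniformly on $\Gamma$. We insert this in \eqref{Gchi}, where the rescaling produces the factor $h^3$. The integral term converges to the sum in \eqref{GM}, uniformly for $x,y\in S_R$ and $k\in\Gamma$. Hence $\|\CR_\chi-\CR_M\|\to0$. \qed

\section{The amplification estimates}

This section contains the proof of Theorem~\ref{THM gain}. We may assume $\CA<\infty$. The first step expresses the fact that a signal has to travel around the obstacle.

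\begin{lemma}\label{LEM delay}
For $\im k\ge0$ we have $|\Theta(k)|\le\CA\,e^{-\tau\im k}$.
\end{lemma}

\begin{proof}
Let $s>0$, and let $\epsilon>0$ be so small that the closed balls of radius $\epsilon$ about $x_\pm$ lie in $\Omega\setminus Q$. Let $U$ solve \eqref{maxwell} with $P=(e_3,0)$ on $B_\epsilon(x_-)$ and $P=0$ elsewhere. This field is real. Let $\rho(x)$ be the smaller of $2R+\tau$ and the distance from $x$ to $x_-$ within $\Omega$. Put $w=e^{s(1-\epsilon)\rho}$. Since $|\nabla\rho|\le1$, integration by parts and the boundary condition give
\[
\Big|\int_\Omega w^2U\cdot\CD U\Big|=\Big|\int_\Omega\nabla(w^2)\cdot(E\times H)\Big|\le s(1-\epsilon)\|wU\|_{L^2}^2 .
\]
Testing \eqref{maxwell} with $w^2U$ we get $(\epsilon-\|\chi\|_{L^\infty})\|wU\|_{L^2}\le\|wP\|_{L^2}$. For large $s$ this implies
\[
\|U\|_{L^2(B_\epsilon(x_+))}\le C_\epsilon\,e^{-s(1-\epsilon)(2R+\tau-2\epsilon)} .
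\]
The entries of $G_\chi(x,y)$ satisfy $\Delta u=s^2u$ in each variable on these balls. Their means over $B_\epsilon(x_+)\times B_\epsilon(x_-)$ are therefore their values at $(x_+,x_-)$ times a factor which is at least $1$. Using \eqref{denominator} and letting $\epsilon\to0$, we find
\[
\limsup_{s\to+\infty}s^{-1}\log|\Theta(is)|\le-\tau .
\]
By Lemma~\ref{LEM green}, \eqref{stable} and \eqref{Gchi}, $G_\chi(x_+,x_-)$ is regular and polynomially bounded on $\HH$. Hence $|\Theta(k)|\le Ce^{C|k|}$ for $\im k\ge0$. For $\tau'<\tau$ the function $e^{-ik\tau'}\Theta(k)$ is bounded on the real axis and on the positive imaginary axis. By the Phragm\'en-Lindel\"of theorem it is bounded in both quadrants, and so it is bounded by $\CA$ in the half plane. Now let $\tau'\to\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM gain}]
Let $k_0$ be the midpoint of $\Gamma$. Let $f$ be the multiple of $e^{-\tau(k-k_0)^2/|\Gamma|}$ which has integral $1$ over $\RR$, and put $u=e^{-\tau|\Gamma|/4}$. Shifting the contour to $\im k=|\Gamma|/2$ and using Lemma~\ref{LEM delay}, we obtain $|\int_\RR\Theta f|\le\CA u$. On the other hand $\int_{\RR\setminus\Gamma}f\le u$ and $\CA\ge1-\delta$, so that
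\[
\re\int_\RR\Theta f\ge(1-\delta)(1-u)-\CA u\ge1-\delta-2\CA u .
\]
Thus $3\CA u\ge\frac12$, which is the first inequality.

For the second, let $l=\log(2\CA+2)$. The function $\log(2|\Theta-1|)$ is subharmonic and at most $l$ in the upper half plane, and at most $\log2\delta$ on $\Gamma$. By Lemma~\ref{LEM delay} it is nonnegative at $k_0+il/\tau$. The harmonic measure of $\Gamma$ at this point is $2\alpha/\pi$, where $\tan\alpha=\tau|\Gamma|/(2l)$. The two constants theorem gives
\[
\alpha\log\frac1{2\delta}\le\Big(\frac\pi2-\alpha\Big)l .
\]
Since $\alpha\ge\sin\alpha$ and $\frac\pi2-\alpha\le\frac\pi2\cos\alpha$, we conclude that $\tau|\Gamma|\log\frac1{2\delta}\le\pi l^2$.
\end{proof}

\section*{Appendix}
\subsection*{The Green's tensor of the conducting ball}

We prove Lemma~\ref{LEM green} by separation of variables; for real wave numbers, estimates of this type can be found in \cite{Ned}. Let $s\ne0$, and let $(E,H)$ solve the vacuum equations in a spherical shell. With $r=|x|$ and $\hat x=x/r$, expand $r^2E\cdot\hat x$ and $r^2H\cdot\hat x$ in spherical harmonics $Y$ of degrees $\ell\ge1$, with coefficients $u(r)$ and $v(r)$. Both satisfy $u''=(s^2+\ell(\ell+1)r^{-2})u$, and
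\begin{equation}\tag{A.1}\label{debye}
E=\sum\Big[\frac{u}{r^2}Y\hat x+\frac{u'\,\nabla_{S_1}Y+sv\,\hat x\times\nabla_{S_1}Y}{\ell(\ell+1)\,r}\Big].
\end{equation}
The field $H$ is obtained by replacing $(u,v)$ with $(v,-u)$. The boundary condition is $u'(a)=v(a)=0$. The outgoing radial solution is $w(sr)$, where $w(z)=\sqrt{2z/\pi}\,K_{\ell+1/2}(z)$. This function is $e^{-z}$ times a polynomial of degree $\ell$ in $1/z$, and it has no zeros in $\HH$ \cite[\S10.42]{DLMF}. Put $D(z)=-zw'(z)/w(z)$. An incident field with coefficients $u^i,v^i$ has a reflected field with coefficients
\begin{equation}\tag{A.2}\label{mie}
u^r(r)=\frac{a\,(u^i)'(a)}{D(sa)}\,\frac{w(sr)}{w(sa)},\qquad v^r(r)=-v^i(a)\,\frac{w(sr)}{w(sa)} .
\end{equation}

For real $t$ we have $|w(it)|^2=\sum_{j=0}^\ell\alpha_jt^{-2j}$, with all $\alpha_j>0$, $\alpha_0=1$ and $\alpha_1=\ell(\ell+1)/2$ \cite[\S10.49(iv)]{DLMF}. Differentiation of this formula, and the Wronskian identity, give
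\[
1-|w(it)|^{-2}\le\re D(it)\le\ell,\qquad\im D(it)=t\,|w(it)|^{-2}.
\]
If $|w(it)|^2\ge2$ then $\re D\ge\frac12$. Otherwise $|t|>1$, and $|\im D|\ge\frac12$. The function $D(z)-z$ is rational and bounded on $\HH$. We apply the maximum principle in turn to $\re(D-z)$, $1/D$ and $D/(\ell+z)$, and find
\[
\re D\ge0,\qquad\tfrac12\le|D(z)|\le\sqrt2\,(\ell+|z|),\qquad z\in\HH .
\]
Since $r\,\partial_r\log|w(sr)|=-\re D(sr)$, we also have $|w(sr)/w(sa)|\le1$ for $r\ge a$. As $s\to0$ this quotient tends to $(a/r)^\ell$, and $D(sa)\to\ell$.

Now take for the incident field a column of $\CG^0(\cdot,y)$, with $y$ in a compact subset of $\Omega$. Near $S_a$ each of its derivatives in $(x,y)$ is entire in $s$ and polynomially bounded on $\HH$. The coefficients $(u^i)'(a)$, $v^i(a)$ and their derivatives in $y$ therefore decay faster than any given power of $\ell$, at the cost of a power of $\js$. By the bounds above, the series \eqref{debye} with the coefficients \eqref{mie} converges with all its derivatives, locally uniformly for $s\in\HH$, including $s=0$. Each derivative of the sum is polynomially bounded in $s$. For $s>0$ the tensor $\CG$ is real by uniqueness, and reciprocal by Green's formula. Reciprocity extends to $\HH$ by analyticity and continuity. \qed

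\end{document}
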